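\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\ML}{MLdeg}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dlog}{dlog}

\title{\bf Algebraic Degrees of Santal\'o Points\\ and Wachspress Models}
\author{Claude}
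\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Santal\'o point of a polytope is a critical point of the dual volume function. We count the complex critical points for generic simple polytopes of every combinatorial type up to dimension five, and we determine the maximum likelihood degrees of their Wachspress models. This solves a problem of Pavlov and Telen in these dimensions. In any dimension $m$, our count is exact for polytopes obtained by truncating all vertices, and it is an upper bound whenever there are at least $2m$ facets. It fails for cubes from dimension six on. The threshold comes from the singularities of adjoint hypersurfaces.
\end{abstract}

{\small\noindent {\bf Keywords}: Santal\'o points, adjoints, Wachspress models, algebraic degree, Segre classes\\
{\bf MSC}: 52B20, 14C17, 62R01, 14M25}

\section{Introduction}

This article measures the algebraic complexity of minimizing the volume of a dual polytope. We begin by fixing notation. Let $m\geq 2$ and let
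\[ Q=\{y\in\RR^m \,:\, \ell_i(y)=c_i+\langle w_i,y\rangle\geq 0,\ i\in[n]\} \]
be a simple $m$-dimensional polytope with $n$ facets. Its combinatorial type is recorded by the \emph{nerve} $\Delta$, the simplicial complex of all sets of facets with a common point. The maximal faces $\sigma$ of $\Delta$ have $m$ elements and correspond to the vertices $v_\sigma$ of $Q$. We collect them in a set $\cV$. Write $W$ for the matrix with columns $w_i$, $W_\sigma$ for its submatrix indexed by $\sigma$, and $\ell_\sigma=\prod_{i\in\sigma}\ell_i$. The dual volume function is
\begin{equation}\label{eq:V}
V(y)\,=\,m!\operatorname{vol}_m(Q-y)^\circ\,=\,\sum_{\sigma\in\cV}\frac{|\det W_\sigma|}{\ell_\sigma(y)}\,=\,\frac{\alpha(y)}{\ell_1(y)\cdots\ell_n(y)},
\end{equation}
where $\alpha$ is Warren's \emph{adjoint polynomial} \cite{Warren}. The minimizer $y^*$ of $V$ on the interior of $Q$ is the \emph{Santal\'o point}. In optimization, $\log V$ is the universal barrier \cite{NN}. For lattice polytopes, $V(y^*)$ gives the normalized volume of a toric singularity, and the volume of a Sasaki--Einstein manifold when that singularity is isolated \cite{MSY,MS}.

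Pavlov and Telen \cite{PT} study this problem on the complex variety
\[ U=\{y\in\CC^m \,:\, \alpha(y)\,\ell_1(y)\cdots\ell_n(y)\neq0\}. \]
Three numbers arise. Here and below, \emph{generic} means that the coefficients $(c_i,w_i)$ avoid a proper algebraic subset.
\begin{itemize}
\item The \emph{Santal\'o degree} $\sdeg(\Delta)$ counts the critical points of $V$ on $U$ for generic $Q$. It is the algebraic degree of both $y^*$ and $V(y^*)$ (Proposition \ref{prop:degree}).
\item The signed Euler characteristic $e(Q)=(-1)^m\chi(U)$ is the number of paths tracked by the homotopy algorithm in \cite[Section 6]{PT}. We write $e(\Delta)$ for its generic value.
\item The \emph{maximum likelihood degree} $\ML(Q)$ of the Wachspress model \cite{KSS} counts the critical points of $\prod_\sigma p_\sigma^{u_\sigma}$ on $U$ for generic $u\in\CC^\cV$. Here $p_\sigma=|\det W_\sigma|/(\ell_\sigma V)$.
\end{itemize}
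In \cite[Section 7]{PT}, Pavlov and Telen ask for the ML degree in terms of the combinatorics of $Q$. Our answer is built from the following number. For $S\subset[n]$, let $P_S\subset\RR^S$ be the convex hull of the indicator vectors of the faces of $\Delta$ contained in $S$. With $|b|=\sum_i b_i$, we set
\begin{equation}\label{eq:N}
N(\Delta)\,=\,[t^m]\ \frac{1}{(1-t)^{n-m}}\sum_{S\subset[n],\,|S|\leq m}\ \int_{P_S}\frac{|S|!\;t^{|S|}\;{\rm d}b}{\bigl(1+(m+1-|b|)\,t\bigr)^{|S|+1}}.
\end{equation}
The symbol $[t^m]$ extracts a Taylor coefficient, and $S=\emptyset$ contributes $1/(1+(m+1)t)$ to the sum. Only the induced subcomplexes of $\Delta$ on at most $m$ vertices enter this formula.

\begin{theorem}\label{thm:main}
Let $Q$ be a simple $m$-polytope with $n$ facets and nerve $\Delta$.
\begin{enumerate}
\item[(a)] Suppose that $m\leq5$, or that every vertex of $Q$ lies on a facet which is a simplex. Then
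\[\sdeg(\Delta)=e(\Delta)=N(\Delta).\]
For generic $Q$, the number $\ML(Q)$ is given by the mixed volume formula \eqref{eq:ML}.
\item[(b)] Under the hypothesis of (a), or if $n\geq 2m$, each of $\sdeg(\Delta)$, $e(Q)$ and $\ML(Q)$ is at most $N(\Delta)$. Here $Q$ need not be generic.
\item[(c)] If $Q$ is a cube of any dimension $m\geq6$, then $\sdeg(\Delta)\leq e(\Delta)<N(\Delta)$.
\end{enumerate}
\end{theorem}

The second hypothesis in (a) holds after truncating all vertices of an arbitrary simple polytope. Formula \eqref{eq:ML} reduces to $N(\Delta)$ under a simple condition on $\Delta$, see Theorem \ref{thm:ML}.

\begin{example}[$m=3$]\label{ex:three}
Let $\tau$ be the number of triples of facets which meet pairwise but have no common point. In Section \ref{sec:count} we evaluate \eqref{eq:N} and find
\begin{equation}\label{eq:three}
N(\Delta)=\tfrac13\,(4n^3-42n^2+146n-165)+\tau .
\end{equation}
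The Santal\'o degrees of the triangular prism, the cube, the associahedron and the permutahedron are thus $6$, $21$, $221$ and $1541$. The standard permutahedron is not generic: the numerical count in \cite[Example 6.2]{PT} is $569$.
\end{example}

\begin{corollary}\label{cor:three}
The Santal\'o point of a rational $3$-polytope with $n$ facets, simple or not, generates a number field of degree at most $\frac13(4n^3-42n^2+149n-177)$. For every $n\geq4$ there is such a polytope whose minimal dual volume has exactly this degree.
\end{corollary}

Earlier formulas concern polygons, for which $N(\Delta)=2n^2-11n+16$. This count is derived in \cite[Proposition 5.8]{PT} under a conjecture on the adjoint curve, whose generic smoothness was later shown by Telen \cite{Telen}. Qu \cite{Qu} proved that it is the sharp algebraic degree of the minimal dual area. Qu also observed that $\ML(Q)\neq e(Q)$ for generic quadrilaterals. We know of no earlier general formula for $m\geq3$.

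The obstacle in higher dimensions is that $\alpha$ is a very special polynomial. It is determined by its vanishing on the residual arrangement \cite{KR}, so Bertini's theorem gives no information about it, and its zero locus is typically singular for $m\geq3$ \cite{BKP}. Our main geometric result says that, for generic $Q$ with $m\leq5$, a toric blow-up removes all singularities of the adjoint and makes it transversal to the boundary (Theorem \ref{thm:transversal}). The count then uses logarithmic Chern classes as in \cite{CHKS,Huh}, and Aluffi's integral formula for Segre classes \cite{Aluffi}.

The article is organized as follows. Section \ref{sec:crit} relates critical points to algebraic degrees. Section \ref{sec:model} constructs the blow-up, and Section \ref{sec:sing} studies the singularities of the adjoint on it. Sections \ref{sec:count} and \ref{sec:wach} contain the counts. Section \ref{sec:future} lists what remains open.

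\section{Critical points of dual volumes}\label{sec:crit}

For $\sigma\in\cV$ and $i\in\sigma$, there is a unique $i'\notin\sigma$ with $(\sigma\setminus i)\cup i'\in\cV$. This set labels the other end of an edge of $Q$, and we say that $i$ and $i'$ are \emph{exchanged}. Let $\varepsilon_\sigma$ be the sign of $\det W_\sigma$, let $e_\sigma=\bigwedge_{i\in\sigma}e_i$, and put
\[ \Omega=\sum_{\sigma\in\cV}\varepsilon_\sigma e_\sigma\ \in\ \textstyle\bigwedge^m\CC^n. \]
The normals $w_i$ and $w_{i'}$ have opposite signs on the direction of the edge. Hence the two terms of $\Omega$ which contain $\sigma\setminus i$ add up to
\begin{equation}\label{eq:edge}
\pm(e_i-e_{i'})\wedge e_{\sigma\setminus i}.
\end{equation}
It follows that $\Delta$ determines $\Omega$ up to sign, and that $\Omega$ is a \emph{cycle}, meaning that its contraction with $(1,\ldots,1)$ is zero. A cycle lies in the exterior algebra generated by the $e_i-e_j$. Substituting $\dlog\ell_i$ for $e_i$ in a cycle therefore gives a rational differential form on $\PP^m$.

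From now on we write $\varepsilon_\sigma\det W_\sigma$ for $|\det W_\sigma|$ in \eqref{eq:V} and allow $\ell=(\ell_1,\ldots,\ell_n)$ to be complex. We view the $\ell_i$ as linear forms in $Y=(Y_0,\ldots,Y_m)$ and set $\ell_0=Y_0$. Let $\Phi(\ell;Y)$ be the homogenization of $V$ in degree $-m-1$. The form attached to $\Omega$ is $V\,{\rm d}y_1\wedge\cdots\wedge{\rm d}y_m$. Computing it from the forms $\dlog(\ell_i/g)$ shows that
\begin{equation}\label{eq:g}
g\,\Phi=\sum_{\sigma\in\cV}\varepsilon_\sigma\,\frac{\det(g,(\ell_i)_{i\in\sigma})}{\ell_\sigma}\qquad\text{for every linear form } g.
\end{equation}
In particular, $\alpha=\ell_1\cdots\ell_n\Phi$ is a form of degree $n-m-1$. Moreover, for $\gamma\in{\rm GL}_{m+1}$,
\begin{equation}\label{eq:equiv}
\Phi(\ell\circ\gamma;Y)=\det(\gamma)\,\Phi(\ell;\gamma Y).
\end{equation}
Taking $g=Y_0,\ldots,Y_m$ in \eqref{eq:g} gives Warren's identities $\sum_\sigma p_\sigma=1$ and $\sum_\sigma p_\sigma v_\sigma=y$.

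For $m=2$ the next statement is due to Qu \cite{Qu}, as is the use of a derivation to recover a critical point from its critical value.

\begin{proposition}\label{prop:degree}
For generic $\ell$, the function $V$ has finitely many critical points on $U$, all non-degenerate. If a rational polytope is a limit of polytopes with nerve $\Delta$ and fixed facet normals, then $[\QQ(y^*):\QQ]\leq\sdeg(\Delta)$. The rational polytopes for which $V(y^*)$ has degree $\sdeg(\Delta)$ are dense among the polytopes with nerve $\Delta$.
\end{proposition}

\begin{proof}
The pairs $(\ell,[Y])$ with $\alpha\,\ell_1\cdots\ell_n\neq0$ form a smooth irreducible variety. By Euler's formula, ${\rm d}_Y\Phi$ maps it to the dual projective space. The fiber over $[\ell_0]$ is the scheme $\mathcal Y$ of pairs $(\ell,y)$ with $y\in U$ critical for $V$. By \eqref{eq:equiv} the map is ${\rm GL}_{m+1}$-equivariant. Its target is homogeneous, with connected stabilizers. Thus $\mathcal Y$ is smooth and irreducible of dimension $n(m+1)$. It dominates the space of all $\ell$, since it contains the Santal\'o points of all polytopes near $Q$. Generic smoothness gives the first claim.

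For a limit polytope as in the statement, \eqref{eq:V} holds by continuity. Each summand has a positive definite Hessian on the interior, so $y^*$ is a non-degenerate critical point. So are its Galois conjugates. They all persist under perturbation of $\ell$, which proves the bound.

Let $v$ be the function $V$ on $\mathcal Y$, and let $\partial_a$ be the derivation of $\QQ(\ell)$ induced by the substitution $Y_0\mapsto Y_0+\epsilon Y_a$. It extends to the function field of $\mathcal Y$ and preserves the subfield $\QQ(\ell)(v)$. By \eqref{eq:equiv}, Euler's formula and ${\rm d}_yV=0$, we have $\partial_av=-(m+1)\,y_a\,v$. Hence $v$ generates the function field, and its minimal polynomial has degree $\sdeg(\Delta)$. By Hilbert's irreducibility theorem \cite[Chapter 3]{Serre}, this polynomial stays irreducible of the same degree for a set of rational $\ell$ which is dense in the real topology.
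\end{proof}

We use the following result of Huh \cite[Theorem 1]{Huh}. On a smooth closed $m$-dimensional subvariety of a torus, a monomial with generic exponents has only non-degenerate critical points, and their number is $(-1)^m$ times the Euler characteristic. This applies to $U$, embedded by $(V,\ell_1,\ldots,\ell_n)$.

\begin{lemma}\label{lem:semi}
Each of $\sdeg(\Delta)$, $e(Q)$ and $\ML(Q)$ is at most $e(\Delta)$.
\end{lemma}

\begin{proof}
Each of them counts non-degenerate critical points of $V^{u_0}\prod_i\ell_i^{u_i}$ on $U$, for some $\ell$ and $u$. For $\ML(Q)$, non-degeneracy follows from generic smoothness, because the forms $\dlog p_\sigma$ span all cotangent spaces by Warren's identities. These points persist when $(\ell,u)$ is perturbed to become generic.
\end{proof}

\section{A toric model for the adjoint}\label{sec:model}

Let $\cP$ be the open set of all $\ell$ for which any $m+1$ of $\ell_0,\ldots,\ell_n$ are linearly independent. For $\ell\in\cP$, let $\mathcal I$ be the ideal sheaf on $\PP^m$ generated by the monomials $\ell_{[n]\setminus\sigma}$, $\sigma\in\cV$. Kohn and Ranestad \cite{KR} study the blow-up of its zero locus. We work with a smooth model.

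The exchange relation generates an equivalence relation on $[n]$. We call its classes $B_1,\ldots,B_k$ the \emph{exchange classes}. Since the graph of $Q$ is connected, $|\sigma\cap B_a|$ is independent of $\sigma$. The monomials $x_{[n]\setminus\sigma}$ therefore define an ideal sheaf on $\prod_a\PP(\CC^{B_a})$. Choose a smooth projective toric modification $T'$ of this product on which the ideal becomes invertible. Let $T\to T'$ be the total space of the sum of the $k$ tautological line bundles. Then $T\to\CC^n$ is a projective birational toric morphism. We pull it back along $\ell:\CC^{m+1}\to\CC^n$ to obtain
\[ \pi:\ X=\bigl(T\times_{\CC^n}(\CC^{m+1}\setminus0)\bigr)/\CC^*\ \longrightarrow\ \PP^m . \]
Locally, $\pi$ is a toric modification in those coordinates $\ell_i$ which vanish at the given point. Thus $X$ is smooth and projective, and the reduced preimage $D$ of $\{\ell_0\cdots\ell_n=0\}$ has simple normal crossings. The bundle $\Omega^1_X(\log D)$ is pulled back from $\PP^m$ and is generated by the forms $\dlog(\ell_i/\ell_0)$. With $H$ the hyperplane class, its Chern class is
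\begin{equation}\label{eq:chern}
c(\Omega^1_X(\log D))=(1-H)^{m-n}.
\end{equation}

Write $\mathcal I\cO_X=\cO_X(-Z)$. The monomials $\ell_{[n]\setminus\sigma}$ generate the line bundle $M=(n-m)H-Z$. By \eqref{eq:g}, $\alpha$ defines a section $s$ of $L=M-H$. We denote its zero divisor by $A$.

\begin{proposition}\label{prop:N}
We have $\displaystyle N(\Delta)=\int_X\frac{(1-H)^{m-n}}{1-L}$.
\end{proposition}

\begin{proof}
Let $P=\operatorname{conv}\{\mathbf 1_{[n]\setminus\sigma}:\sigma\in\cV\}+\RR^n_{\geq0}$. Aluffi's formula for the Segre class of a monomial scheme \cite[Theorem 1.1]{Aluffi} states that $\pi_*(1+Z)^{-1}=\rho(H)$, where
\[ \rho(t)=\int_P\frac{n!\,t^n\,{\rm d}a}{(1+|a|\,t)^{n+1}}. \]
Substitute $a=\mathbf 1-b$, and split the integral according to $S=\{i:b_i>0\}$. The piece indexed by $S$ is $P_S\times\RR_{\leq0}^{[n]\setminus S}$. Integrating over the second factor gives
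\[ \rho(t)=\sum_{S\subset[n]}\int_{P_S}\frac{|S|!\,t^{|S|}\,{\rm d}b}{(1+(n-|b|)\,t)^{|S|+1}}. \]
Now $1-L=1+\lambda H+Z$ with $\lambda=m+1-n$, so
\[\pi_*(1-L)^{-1}=(1+\lambda H)^{-1}\rho\bigl(H/(1+\lambda H)\bigr).\]
This operation replaces $n-|b|$ by $m+1-|b|$ in each term, which yields \eqref{eq:N}.
\end{proof}

We next describe $s$ in coordinates. On any affine chart $\{g=1\}$ of $\PP^m$ we again write $\ell_i=c_i+\langle w_i,y\rangle$. Let $\cX\to\cP$ be the family of all the varieties $X$. The data $(W,y,\ell(y))$ determine the $c_i$. Hence, over this chart,
\begin{equation}\label{eq:product}
\cX\ \text{ is an open subset of }\ \CC^{m\times n}\times\CC^m\times T .
\end{equation}
A point $x\in\cX$ lies over a torus orbit of $T$. A \emph{weight} of $x$ is a lattice point $\nu\in\RR^n_{\geq0}$ in the relative interior of the corresponding cone. We have $\nu_i>0$ if and only if $\ell_i(y)=0$. Let $\sigma_0\in\cV$ maximize $\nu(\sigma)=\sum_{i\in\sigma}\nu_i$. The ratios $\ell_{\sigma_0}/\ell_\sigma$ are characters on $T$ which are regular at $x$. They vanish at $x$ exactly when $\nu(\sigma)<\nu(\sigma_0)$. Near $x$ we have, up to a constant,
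\begin{equation}\label{eq:s}
s=\sum_{\sigma\in\cV}\varepsilon_\sigma\det(W_\sigma)\,\frac{\ell_{\sigma_0}}{\ell_\sigma},\qquad V=\frac{\ell_0^{m+1}}{\ell_{\sigma_0}}\cdot s .
\end{equation}

We compare two Jacobian ideals. Let $\cJ_1$ be generated by $s$ and its derivatives along vector fields on $X$ tangent to $D$. It is the unit ideal if and only if $A+D$ is a reduced divisor with simple normal crossings. Let $\cJ$ be generated by the derivatives $\partial s/\partial w_{j,a}$, taken in the coordinates \eqref{eq:product}.

The second ideal has a global description. The contraction of $\Omega$ with $e_j^*$ is a cycle, so it defines a rational $(m-1)$-form $\eta_j$ on $\PP^m$. In a chart,
\[ \frac{{\rm d}y_a\wedge\eta_j}{\ell_j}=\frac1{\ell_{\sigma_0}}\,\frac{\partial s}{\partial w_{j,a}}\,{\rm d}y_1\wedge\cdots\wedge{\rm d}y_m. \]
For $\beta\in H^0(\Omega^1_{\PP^m}(2))$, the expression $\ell_{[n]\setminus j}\,\beta\wedge\eta_j$ is thus a section of $\mathcal I(n-m)$. Let $\mathcal W$ be the span of these sections. Since $\Omega^1_{\PP^m}(2)$ is globally generated, $\mathcal W$ generates $\cJ\cdot M$. In particular, $\cJ$ does not depend on the chart.

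The following is a logarithmic version of Teissier's idealistic Bertini theorem \cite{Teissier}.

\begin{lemma}\label{lem:bertini}
For generic $\ell$ there is a smooth projective modification $X'\to X$, which is an isomorphism over $U$, and an effective divisor $G$ with $\cJ\cO_{X'}=\cJ_1\cO_{X'}=\cO_{X'}(-G)$.
\end{lemma}

\begin{proof}
Let $s_j=\sum_aw_{j,a}\,\partial s/\partial w_{j,a}\in\cJ$. This is the sum of the terms of $s$ with $j\in\sigma$. We have $ms=\sum_js_j$. For a vector field $\xi$ on $X$ tangent to $D$, we have $\xi(s)=\xi(\log\ell_{\sigma_0})\,s-\sum_j\xi(\log\ell_j)\,s_j$. Hence $\cJ_1\subset\cJ$.

For the converse, let $\mathcal D\subset\cX$ be the family of the divisors $D$. Choose a log resolution $\cX'\to\cX$ of $\mathcal D$, $\{s=0\}$ and $\cJ_1$, with total divisor $\mathcal D'$. After shrinking $\cP$, all strata of $(\cX',\mathcal D')$ are smooth over $\cP$. The vector field $\theta=\partial/\partial w_{j,a}$ is tangent to $\mathcal D$. Locally on $\cX'$, we may choose a vector field $\theta'$ tangent to $\mathcal D'$ with the same image as $\theta$ in the tangent bundle of $\cP$. Then $\theta-\theta'$ is an $\cO_{\cX'}$-linear combination of vertical vector fields on $\cX$ tangent to $\mathcal D$, so $(\theta-\theta')(s)\in\cJ_1\cO_{\cX'}$. Since $s$ is a unit times a monomial on $\cX'$, the function $\theta'(s)$ is a multiple of $s$. Thus $\theta(s)\in\cJ_1\cO_{\cX'}$. Now restrict to a generic fiber.
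\end{proof}

\begin{definition}
Let $R\subset X$ be the zero set of $\cJ$. We call $\Delta$ \emph{transversal} if $R=\emptyset$ for generic $\ell$.
\end{definition}

By Lemma \ref{lem:bertini}, transversality means that $A+D$ generically has simple normal crossings. Also, for generic $\ell$, the set $R\setminus D$ is the singular locus of $\{\alpha=0\}\subset\CC^m$ away from the facet hyperplanes.

\section{Singularities of generic adjoints}\label{sec:sing}

An element $\Theta=\sum_\sigma\theta_\sigma e_\sigma$ of $\bigwedge^m\CC^n$ defines a polynomial $F_\Theta(q)=\sum_\sigma\theta_\sigma\det q_\sigma$ on the space of $m\times n$ matrices $q=(q_1,\ldots,q_n)$. Let $\Crit(\Theta)=\{{\rm d}F_\Theta=0\}$. If $\Theta=\vartheta_1\wedge\cdots\wedge\vartheta_m\neq0$ is decomposable, then $F_\Theta=\det(q\vartheta_1,\ldots,q\vartheta_m)$. In that case $\Crit(\Theta)$ is the locus where this square matrix has corank at least two, and it has codimension four. All other forms have smaller critical loci.

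\begin{lemma}\label{lem:gap}
If $\Theta$ is not decomposable, then $\Crit(\Theta)$ has codimension at least six.
\end{lemma}

\begin{proof}
Since $\Crit(\Theta)$ is a cone, its dimension is upper semicontinuous in $\Theta$. We may therefore replace $\Theta$ by any element in the closure of its ${\rm GL}_n$-orbit. Say $\theta_{\sigma_0}=1$. After replacing the basis vectors $e_i$, $i\in\sigma_0$, by suitable $e_i+\sum_{j\notin\sigma_0}a_{ij}e_j$, no term has exactly one index outside $\sigma_0$. As $\Theta\neq e_{\sigma_0}$, there is a second term $\sigma_1$. Choose it so that $r=|\sigma_1\setminus\sigma_0|\geq2$ is minimal. A torus degeneration retains only the terms with $\sigma_0\cap\sigma_1\subset\sigma\subset\sigma_0\cup\sigma_1$. By minimality, these are $\sigma_0$ and $\sigma_1$. Hence we may assume
\[ \Theta=e_{I_0}\wedge(e_{I_1}+e_{I_2}),\qquad |I_0|=m-r,\quad |I_1|=|I_2|=r, \]
with disjoint index sets. We stratify by the corank of the submatrix $q_{I_0}$. Bars denote classes modulo its column span.

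If the corank is zero, then both $r\times r$ matrices $\bar q_{I_1}$ and $\bar q_{I_2}$ have corank at least two at a critical point. This has codimension eight. The locus of corank at least two has codimension $2(r+2)\geq8$.

The locus of corank one has codimension $r+1\geq3$. There, differentiation with respect to a dependent column of $q_{I_0}$ gives
\[ \textstyle\bigwedge_{i\in I_1}\bar q_i+\bigwedge_{i\in I_2}\bar q_i=0\quad\text{in }\bigwedge^r\CC^{r+1}. \]
Either both summands vanish, which imposes $2+2$ further conditions, or they are nonzero and opposite, which imposes $r+1\geq3$. The total is at least six.
\end{proof}

\begin{theorem}\label{thm:transversal}
For generic $\ell$, the set $R$ has codimension at least four in $X$. If $m\leq5$, or if every vertex of $Q$ lies on a facet which is a simplex, then $\Delta$ is transversal.
\end{theorem}

\begin{proof}
Fix a chart \eqref{eq:product} and an orbit of $T$, with weight $\nu$. Let $\Omega_\nu$ be the sum of the terms of $\Omega$ which maximize $\nu(\sigma)$, and let $\sigma_0$ index one of them. A point over this orbit has the form $x=(W,y,\lim_{\lambda\to0}\lambda^\nu\cdot z)$ with $z\in(\CC^*)^n$. Here $z_i=\ell_i(y)$ whenever $\nu_i=0$. Put $q_i=w_i/z_i$. By \eqref{eq:s},
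\[ \frac{\partial s}{\partial w_{j,a}}(x)=\frac{z_{\sigma_0}}{z_j}\cdot\frac{\partial F_{\Omega_\nu}}{\partial q_{j,a}}(q), \]
where $z_{\sigma_0}=\prod_{i\in\sigma_0}z_i$. Therefore
\begin{equation}\label{eq:criterion}
x\in R\quad\Longleftrightarrow\quad q\in\Crit(\Omega_\nu).
\end{equation}
The map $(W,y,z)\mapsto q$ is a trivial fibration. If $\Crit(\Omega_\nu)$ has codimension $c$, then \eqref{eq:criterion} defines a set of codimension at least $c$ in our stratum of $\cX$. Its generic fiber over $\cP$ has dimension at most $m-c$. We always have $c\geq4$, which proves the first claim.

Now let $m\leq5$. By Lemma \ref{lem:gap}, only the strata on which $\Omega_\nu$ is decomposable remain. For these we can write
\[ \Omega_\nu=\pm\bigwedge_{i\in\sigma_0}\vartheta_i,\qquad \vartheta_i=e_i+\sum_{j\notin\sigma_0}a_{ij}e_j. \]
Here $a_{ij}\neq0$ if and only if $(\sigma_0\setminus i)\cup j$ occurs in $\Omega_\nu$. The only candidate for $j$ is the index $i'$ exchanged with $i$ at $\sigma_0$. In view of \eqref{eq:edge}, for each $i\in\sigma_0$ there are two possibilities:
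\[ \nu_i>\nu_{i'}\ \text{ and }\ \vartheta_i=e_i,\qquad\text{or}\qquad \nu_i=\nu_{i'}\ \text{ and }\ \vartheta_i=e_i-e_{i'}. \]
Suppose $x\in R$. Then the covectors $q\vartheta_i$ annihilate a two-dimensional space $K\subset\CC^m$. Let $\Pi\subset\PP^m$ be the closure of the plane $y+K$. In the first case, $\ell_i$ vanishes at $y$, and hence on $\Pi$. In the second case, $\ell_i/z_i$ and $\ell_{i'}/z_{i'}$ have the same value at $y$, namely $0$ or $1$, and hence they agree on $\Pi$. We conclude that
\begin{equation}\label{eq:plane}
\ell_i|_\Pi\ \in\ \CC\cdot\ell_{i'}|_\Pi\qquad\text{for all } i\in\sigma_0 .
\end{equation}
For fixed $\Pi$ and fixed $(\ell_j)_{j\notin\sigma_0}$, this imposes at least two linear conditions on each of the $m$ forms $\ell_i$. The planes in $\PP^m$ depend on $3(m-2)$ parameters. The tuples $\ell$ which admit a plane as in \eqref{eq:plane} thus have codimension at least
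\[ 2m-3(m-2)=6-m>0. \]
Hence $R=\emptyset$ for generic $\ell$.

Finally, let $m$ be arbitrary and assume the condition on simplex facets. Given $x\in X$, choose $j\in\sigma_0$ whose facet is a simplex. Let $C$ be the set of its $m$ neighboring facets. The elements of $\cV$ containing $j$ are the sets $(C\setminus i)\cup j$ with $i\in C$. Choose a chart $\{g=1\}$ around $\pi(x)$ such that $g$ is not in the span of the $\ell_i$, $i\in C$. Then the $q_i$, $i\in C$, form a basis of $\CC^m$. The derivative of $F_{\Omega_\nu}$ with respect to $q_j$ is a nonempty signed sum of distinct elements $\bigwedge_{h\in C\setminus i}q_h$. These are linearly independent, so $x\notin R$.
\end{proof}

From dimension six on, the planes in this proof do exist.

\begin{proposition}\label{prop:cube}
For a generic cube of dimension $m\geq6$, the set $R\setminus D$ is nonempty and has pure codimension four.
\end{proposition}

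\begin{proof}
Let $a$ and $a'$ label opposite facets. Then $\Omega=\pm\bigwedge_{a=1}^m(e_a-e_{a'})$. By \eqref{eq:criterion}, $R\setminus D$ is the locus where the $m$ forms $\dlog(\ell_a/\ell_{a'})$ have rank at most $m-2$. Its components have codimension at most four, and hence exactly four. It remains to find one point.

The planes on which $\ell_a$ and $\ell_{a'}$ are linearly dependent form a Schubert variety in ${\rm Gr}(3,m+1)$, indexed by the partition $(1,1)$. By Pieri's rule, multiplication by its class adds two boxes in different rows of a $3\times(m-2)$ rectangle. Using the two shortest rows $m$ times gives a partition of width $\lceil2m/3\rceil\leq m-2$. So the $m$-th power of this class is nonzero. By Kleiman's theorem on general translates \cite{Kleiman}, our $m$ Schubert varieties meet in a nonempty set of dimension $m-6$. Requiring in addition that some $\ell_i$, $0\leq i\leq n$, vanishes on the plane lowers this dimension. Hence there is a plane, not contained in $\pi(D)$, on which all $\ell_a/\ell_{a'}$ are constant. Its general point lies in $R\setminus D$.
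\end{proof}

\section{Counting critical points}\label{sec:count}

In this section $\ell$ is generic. On the variety $X'$ from Lemma \ref{lem:bertini}, the line bundle $M'=M-G$ is generated by $\mathcal W$. For $0\leq j\leq m$ we define
\[ \delta_j=\int_{X'}M^jH^{m-j},\qquad \mu_j=\int_{X'}M'^{\,j}H^{m-j},\qquad \kappa_j=[t^{m-j}]\,\frac{1}{(1-t)^{n-m}(1+t)^{j+1}}. \]
The $\delta_j$ are the projective degrees of the Wachspress map $(p_\sigma)_\sigma$. The $\mu_j$ are those of the map given by $\mathcal W$.

\begin{theorem}\label{thm:count}
For every simple polytope we have $\mu_j\leq\delta_j$ and
\[ e(\Delta)=\sum_{j=0}^m\kappa_j\,\mu_j,\qquad N(\Delta)=\sum_{j=0}^m\kappa_j\,\delta_j. \]
If $\Delta$ is transversal, then $\sdeg(\Delta)=e(\Delta)=N(\Delta)$. If $n\geq2m$, then $e(\Delta)\leq N(\Delta)$. If $n>2m$, then equality holds if and only if $\Delta$ is transversal.
\end{theorem}

\begin{proof}
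The formula for $N(\Delta)$ is Proposition \ref{prop:N} with $L=M-H$.

Let $\mathcal E$ be the pullback of $\cO_X\oplus\Omega^1_X(\log D)$ to $X'$. By \eqref{eq:s}, locally $V=fs$, where $f$ has zeros and poles only along $D$. The rational section $(1,\dlog V)$ of $\mathcal E$ equals $s^{-1}(s,\,{\rm d}s+s\dlog f)$. The entries of the last vector generate $\cJ_1$. This section therefore spans a line subbundle of class $G-L=H-M'$. The quotient bundle $\mathcal Q$ has rank $m$, and
\[ c(\mathcal Q)=\frac{(1-H)^{m-n}}{1+H-M'}. \]
It is generated by the sections $\bigl(-u_0,\sum_iu_i\dlog(\ell_i/\ell_0)\bigr)$. For generic $u$, such a section has $\int c_m(\mathcal Q)$ simple zeros, all of which lie in the dense open set $U$. They are the critical points of $V^{u_0}\prod_i\ell_i^{u_i}$. By Huh's theorem, $e(\Delta)=\int c_m(\mathcal Q)=\sum_j\kappa_j\mu_j$.

If $\Delta$ is transversal, then $G=0$ and $e(\Delta)=N(\Delta)$. In that case, consider $\dlog V$ as a section of $\Omega^1_X(\log(A+D))$. By \eqref{eq:s}, its residue is $1$ along $A$ and $m+1$ along $\{\ell_0=0\}$. Along the divisor of a ray of $T$ with primitive generator $\nu$, the residue is $-\max_\sigma\nu(\sigma)<0$. No residue is zero, so the section has no zeros on $A+D$. Its zero scheme is complete and lies in the affine variety $U$, so it is finite. Its length is the top Chern number, which is $N(\Delta)$ by \eqref{eq:chern} and Proposition \ref{prop:N}. The zeros are simple by Proposition \ref{prop:degree}. Thus $\sdeg(\Delta)=N(\Delta)$.

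In general, $H$, $M$ and $M'$ are globally generated and $G$ is effective. Therefore
\begin{equation}\label{eq:defect}
\delta_j-\mu_j=\sum_{a+b=j-1}\int_{X'}G\cdot M^aM'^{\,b}H^{m-j}
\end{equation}
is a sum of nonnegative terms. We have $\kappa_m=1$ and, for $j<m$,
\begin{equation}\label{eq:kappa}
\kappa_j=[t^{m-j}]\ (1-t^2)^{-j-1}\,(1-t)^{-(n-m-j-1)}.
\end{equation}
These numbers are nonnegative if $n\geq2m$, which gives $e(\Delta)\leq N(\Delta)$. They are positive if $n>2m$.

For the equality case, let $\Gamma$ be the image of $X'$ in $\PP^m\times\PP^{|\cV|-1}\times\PP(\mathcal W^*)$. A local equation of $G$ is the quotient of an element of $\mathcal W$ by a monomial $\ell_{[n]\setminus\sigma_0}$. Since $\mathcal W\subset H^0(\mathcal I(n-m))$, this quotient is regular on the corresponding chart of $\Gamma$. So $G$ is the pullback of an effective Cartier divisor $\bar G$ on $\Gamma$. If $R\neq\emptyset$, then $\bar G\neq0$. As $H+M+M'$ is ample on $\Gamma$, some term in \eqref{eq:defect} is then positive for some $j$. For $n>2m$ this gives $e(\Delta)<N(\Delta)$.
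\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equalities in (a) follow from Theorems \ref{thm:transversal} and \ref{thm:count}. The ML degree is computed in Theorem \ref{thm:ML} below. Part (b) follows from Lemma \ref{lem:semi} and Theorem \ref{thm:count}.

For (c), take a component of $R\setminus D$ as in Proposition \ref{prop:cube}. Some component of $\bar G$ dominates it. That component has dimension $m-1$. Its image in $\PP^m$ has dimension $m-4$, and its general fibers embed in $\PP(\mathcal W^*)$. Hence $\int G\cdot M'^{\,3}H^{m-4}>0$, and $\mu_4<\delta_4$ by \eqref{eq:defect}. Since $n=2m$ and $m\geq6$, formula \eqref{eq:kappa} gives $\kappa_4>0$. Thus $e(\Delta)<N(\Delta)$.
\end{proof}

We now evaluate \eqref{eq:N} in dimension three.

\begin{proof}[Proof of \eqref{eq:three} and Corollary \ref{cor:three}]
Modulo $t^4$, the integrals in \eqref{eq:N} are as follows.
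\begin{center}
\begin{tabular}{c|c|c|c}
$S=\emptyset$ & vertex & non-edge & edge\\ \hline
$1-4t+16t^2-64t^3$ & $t-7t^2+37t^3$ & $t^2-10t^3$ & $2t^2-18t^3$
\end{tabular}
\end{center}
A triple spanning zero, one or two edges contributes $t^3$, $2t^3$ or $3t^3$. An empty triangle contributes $5t^3$, and a triangle of $\Delta$ contributes $6t^3$. The sphere $\Delta$ has $3n-6$ edges, $2n-4$ triangles and $\tau$ empty triangles. The sum over all $S$ is therefore
\[ 1+(n-4)\,t+\Bigl(\tbinom n2-4n+10\Bigr)t^2+\Bigl(\tbinom n3-2n^2+10n-12+\tau\Bigr)t^3 . \]
Multiplying by $(1-t)^{3-n}$ and extracting the coefficient of $t^3$ gives \eqref{eq:three}.

Cutting along an empty triangle produces two spheres with $n+3$ vertices in total. By induction, $\tau\leq n-4$. Equality holds for polytopes obtained from a tetrahedron by repeatedly cutting off a vertex. Every polytope becomes simple after an arbitrarily small generic translation of its facets. The corollary now follows from Theorem \ref{thm:main}(a) and Proposition \ref{prop:degree}.
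\end{proof}

\section{Wachspress models}\label{sec:wach}

In \cite[Corollary 5.2]{PT}, the ML degree is identified with $e(Q)$. For a generic quadrilateral, however, the two numbers are $2$ and $4$, see \cite[Appendix C]{Qu}. We show that the discrepancy comes from small exchange classes, and we compute it.

Let $h_a$ be the pullback to $X$ of the hyperplane class of $\PP(\CC^{B_a})$. To the classes $H$, $h_a$ and $M$ we attach the polytopes
\[ \Sigma=\operatorname{conv}\{e_i:i\in[n]\},\qquad \operatorname{conv}\{e_i:i\in B_a\},\qquad \operatorname{conv}\{\mathbf 1_{[n]\setminus\sigma}:\sigma\in\cV\}. \]
The three linear systems have no base points on $X$, and a generic $\ell$ embeds $\PP^m$ in $\PP^{n-1}$ as a generic linear space. By Bernstein's theorem \cite{Bernstein}, the integral of a product of $m$ such classes is the mixed volume of their polytopes together with $n-1-m$ copies of $\Sigma$. Here $\Sigma$ is normalized to have volume one. Thus the next formula depends only on $\Delta$.

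\begin{theorem}\label{thm:ML}
Let $Q$ be a generic simple polytope. If all exchange classes have more than $m$ elements, then $\ML(Q)=e(\Delta)$. If $\Delta$ is transversal, in particular if $m\leq5$, then
\begin{equation}\label{eq:ML}
\ML(Q)=\int_X\frac{\prod_{a=1}^k(1-H+h_a)}{(1-H)^{n-m}\,(1+H-M)}.
\end{equation}
The factors with $|B_a|>m$ are equal to one.
\end{theorem}

\begin{proof}
Let $E_a\subset D$ be the divisor on which the $a$-th fiber coordinate of $T\to T'$ vanishes. It has class $H-h_a$. It lies over $\{\ell_i=0,\ i\in B_a\}$, so it is empty if $|B_a|>m$. Put
\[ D^\circ=D-\textstyle\sum_aE_a,\qquad X^\circ=X\setminus(A+D^\circ). \]
We claim that $(p_\sigma)_\sigma$ is a closed embedding of $X^\circ$ in the torus $(\CC^*)^\cV$.

The sections $\varepsilon_\sigma\det(W_\sigma)\,\ell_{[n]\setminus\sigma}$ of $M$ define a morphism $X\to\PP^{|\cV|-1}$. Their sum is $\ell_0s$. They are all nonzero at a point of weight $\nu$ if and only if $\nu(\sigma)$ is independent of $\sigma$. This means that $\nu$ is constant on each exchange class, that is, the point lies over the dense torus of $T'$. So $X^\circ$ is the full preimage of the locus where all coordinates and their sum are nonzero. Hence $X^\circ\to(\CC^*)^\cV$ is proper.

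Next, $X\setminus D^\circ$ is a closed subvariety of the product of $\CC^m$ with the dense torus of $T'$. Its coordinate ring is generated by $y$ and by the ratios $\ell_i/\ell_{i'}$ of exchanged indices. Such a ratio is a constant multiple of $p_{\sigma'}/p_\sigma$ for two adjacent vertices, and $y=\sum_\sigma p_\sigma v_\sigma$. Our proper map is therefore an injective immersion, which proves the claim.

For generic data, all critical points on $X^\circ$ lie in its dense open subset $U$. By Huh's theorem, $\ML(Q)=(-1)^m\chi(X^\circ)$. If all $E_a$ are empty, then $X^\circ=U$. If $\Delta$ is transversal, then $A+D^\circ$ has simple normal crossings, and $(-1)^m\chi(X^\circ)$ is the top Chern number of $\Omega^1_X(\log(A+D^\circ))$. By \eqref{eq:chern}, the total Chern class of this bundle is $(1-H)^{m-n}(1-L)^{-1}\prod_a(1-E_a)$. This gives \eqref{eq:ML}.
\end{proof}

\begin{example}[$m=3$, $n=5$]
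The prism from Example \ref{ex:three} has two exchange classes, formed by its triangles and by its quadrilaterals. Here $M=h_1+h_2$ and $h_1^2=h_2^3=0$. Every cubic monomial in $H,h_1,h_2$ which is not divisible by $h_1^2$ or $h_2^3$ has integral one. Formula \eqref{eq:ML} gives ML degree $3$, while the Santal\'o degree is $6$.
\end{example}

\begin{example}[$n=2m$]
The exchange classes of a cube are its pairs of opposite facets. We have $M=h_1+\cdots+h_m$ and $h_a^2=0$. Every monomial of degree $m$ which is squarefree in the $h_a$ has integral one. For generic cubes we obtain the following values.
\begin{center}
\begin{tabular}{c|cccc}
$m$ & 2 & 3 & 4 & 5\\ \hline
$\sdeg(\Delta)=e(\Delta)$ & 4 & 21 & 126 & 850\\
$\ML(Q)$ & 2 & 6 & 22 & 90
\end{tabular}
\end{center}
\end{example}

\section{Future directions}\label{sec:future}

For $m\geq6$, Theorem \ref{thm:count} expresses $e(\Delta)$ through the degrees $\mu_j$. We have no combinatorial formula for these when $\Delta$ is not transversal. A first step would be to classify the transversal nerves. It is also open whether the bound $e(\Delta)\leq N(\Delta)$ holds for all polytopes with fewer than $2m$ facets.

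The proof of Proposition \ref{prop:degree} shows that the Galois group of the generic Santal\'o point acts transitively on the critical points. We do not know whether it is always the full symmetric group.

Finally, toric Sasaki--Einstein manifolds of dimension seven and higher come from simplicial polytopes. Proposition \ref{prop:degree} and Theorem \ref{thm:main}(b) give bounds on the degrees of their volumes. Sharp bounds will require an analogue of Theorem \ref{thm:transversal} for facet arrangements that are not in general position.

\end{document}
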